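\documentclass[prb,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\sd}{\operatorname{sd}}
\begin{document}
\title{Modulation of an asymmetric pendulum at arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a pendulum hung from a stiff rod that bends in one horizontal direction. After release from rest, its oscillation passes periodically between the radial and azimuthal directions. Earlier formulas for this modulation assume small angles. Starting from the exact model with three degrees of freedom, we obtain the modulation period and depth in closed form for amplitudes up to any fixed angle below $180^\circ$. We prove that the relative error of the period is of the order of the rod's compliance $\kappa$. The bound is uniform in the amplitude and the release direction, away from a single bifurcation point, and the modulation persists for a time $\kappa^{-n}$, for any fixed $n$. We also show that a vibration of the rod excited at release shortens the period by a fraction that does not vanish with $\kappa$, while leaving the depth unchanged at leading order.
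\end{abstract}

\maketitle

\section{Introduction}
In linear theory, a pendulum with slightly different frequencies in two perpendicular directions draws a slowly changing Lissajous figure. Kamerlingh Onnes showed that a small asymmetry turns a plane swing into an elliptical one in this way.\cite{Onnes} An elliptical swing, however, precesses at a rate proportional to its area, as Airy found.\cite{Airy,Maya} In a real pendulum the two effects compete.

This competition is well understood at small angles, mainly from work on the Foucault pendulum.\cite{Pippard,Verreault} Gusev, Rudenko and Vinogradov added an anisotropic support to Airy's problem (we know their work only through Ref.~\onlinecite{Maya}). The closest work to ours is that of Opatrn\'y and \v{S}t\v{e}p\'anek.\cite{Opatrny} They combined both effects in equations for the Stokes parameters, found the integrals of motion, and obtained the amplitude above which one plane mode is unstable. Their equations also describe a bosonic Josephson junction, for which the solution in elliptic functions is known.\cite{Raghavan} These treatments use a constant frequency splitting and Airy's lowest-order precession rate.

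Jia \textit{et al.}\cite{Jia} considered a pendulum whose asymmetry comes from a flexible horizontal rod. With the method of multiple scales they found the modulation period
\begin{equation}
T\simeq\frac{4\pi}{a^2-b^2+2\kappa},\label{eq:jia}
\end{equation}
where $a$ and $b$ are the azimuthal and radial amplitudes and $\kappa$ is the dimensionless compliance of the rod. Their expansion needs $a^2,b^2\ll\kappa$, so the stiffer the rod, the smaller the swing it can describe.

In this paper, we remove the restriction to small angles. For a bob released at polar angle $\theta_0$ and azimuth $\varphi_0$, with the rod in static balance, we obtain
\begin{equation}
T\simeq\frac{2K(\sin\frac12\chi_0)}{\sqrt{\Delta R}},\qquad Re^{i\chi_0}=\Delta+\Lambda e^{2i\varphi_0}.\label{eq:intro}
\end{equation}
Here $K(k)$ is the complete elliptic integral of the first kind with modulus $k$, and $\Delta$ and $\Lambda$ are explicit functions of $\theta_0$, given in Eq.~(\ref{eq:DL}). The method is to expand about the exact spherical pendulum, using only the smallness of $\kappa$. Its small-angle limit is the known theory. To our knowledge, the law at finite amplitude, its uniform error bound, and the effect of the rod's vibration on the period are new. The precise statement is in Sec.~\ref{sec:result}.

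\section{Theoretical Model}
\subsection{Equation of Motion}
We use the mechanical model of Ref.~\onlinecite{Jia}. The end of the rod has displacement $X$ along the $x$ (azimuthal) axis, effective mass $M^*$ and stiffness $k$. The bob has mass $m$. The string has length $l$ and is treated as a rigid massless link, so for a real string the results hold while it stays taut. We take $l$, $m$ and $\sqrt{l/g}$ as units and put
\[
\kappa=\frac{mg}{kl},\qquad \gamma=\frac{M^*}{m}.
\]
The unit vector from the rod's end to the bob is $\boldsymbol\rho=(x,y,-\cos\theta)$, where $x+iy=e^{i\varphi}\sin\theta$. The Lagrangian is
\begin{equation}
\mathcal L=\frac12|\dot{\boldsymbol\rho}|^2+\dot X\dot x+\frac12(1+\gamma)\dot X^2-(1-\cos\theta)-\frac{X^2}{2\kappa}.\label{eq:L}
\end{equation}
The momentum $\mathbf p$ conjugate to $\boldsymbol\rho$ is the part of the bob's absolute velocity perpendicular to the string. Let $v$ be its $x$ component, and let $\mu=\gamma+x^2$. The momentum conjugate to $X$ is $P=v+\mu\dot X$, and the Hamiltonian is
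\begin{equation}
H=H_0+\frac{(P-v)^2}{2\mu}+\frac{X^2}{2\kappa},\qquad H_0=\frac12|\mathbf p|^2+1-\cos\theta.\label{eq:H}
\end{equation}
Here $H_0$ describes the spherical pendulum with a rigid support. Its tension is $\tau=|\mathbf p|^2+\cos\theta$, so that
\begin{equation}
\{x,H_0\}=v,\qquad\{v,H_0\}=-\tau x.\label{eq:tension}
\end{equation}
We denote the vertical angular momentum of the state $(\boldsymbol\rho,\mathbf p)$ by $L$. As canonical coordinates we use $z=(q,p)\in\mathbb R^4$, with $q=2\tan(\theta/2)(\cos\varphi,\sin\varphi)$. Then $H_0=\frac12|z|^2+O(|z|^4)$.

The system has three symmetries: the mirror $(x,X)\to(-x,-X)$, the mirror $y\to-y$, and time reversal. The product of the two mirrors changes the sign of every variable.

The bob and the rod are released from rest, with $0<\varphi_0<\pi/2$ and
\begin{equation}
X(0)=\kappa(\cos\theta_0+\eta)x_0,\qquad x_0=\sin\theta_0\cos\varphi_0,\qquad|\eta|\le1.\label{eq:release}
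\end{equation}
For $\eta=0$ the rod balances the pull of the string, and we call the release \emph{balanced}. For $\eta=-\cos\theta_0$ the rod starts straight. The other quadrants follow by reflection.

We fix $\gamma>0$, an angle $\theta_*<\pi$ and an integer $n\ge1$, and consider $0<\theta_0\le\theta_*$ and $|t|\le\kappa^{-n}$. The constants $C$, and those implied by $O(\cdot)$ and $\gtrsim$, never depend on $\kappa$, $\theta_0$, $\varphi_0$ or $\eta$. We will carry two expansions to an order $r$, chosen at the end in terms of $n$. The symbol $e_r$ stands for any quantity that is $O(\kappa^{r'})$, where $r'\to\infty$ as $r\to\infty$. Note that the time integral of $e_r$ is again $e_r$.

\subsection{Simplification: Two Dimensional Model}\label{sec:rod}
The rod vibrates much faster than the bob swings. We separate the two motions by the usual procedure for one fast degree of freedom,\cite{Neishtadt,Gelfreich} which we spell out because we need estimates uniform as $\theta_0\to0$.

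Put $\varepsilon=\sqrt\kappa$ and $X=\varepsilon\xi$, so that $\{\xi,P\}=1/\varepsilon$. Apply in turn the time-one flows of
\begin{equation}
W_1=-Xv,\qquad W_2=\kappa\tau xP,\qquad W_3=-\tfrac14XP\ln\mu.
\end{equation}
The first flow replaces $P-v$ by $P$. By Eq.~(\ref{eq:tension}), it also replaces $H_0$ by $H_0-X\tau x+O(X^2)$. The second replaces $X$ by $X+\kappa\tau x$, which completes the square in $X$. The third replaces $(\xi,P)$ by $(\mu^{-1/4}\xi,\mu^{1/4}P)$.

Order the terms by their degree in $(\varepsilon,\xi,P)$, with coefficients smooth in $z$. The last two flows move $z$ only at degree three, so
\begin{equation}
H=H_0+\mu^{-1/2}J-\tfrac12\kappa\tau^2x^2+(\text{degree}\ge3),\qquad J=\tfrac12(\xi^2+P^2).
\end{equation}
Now let $w$ be homogeneous of degree $i\ge3$. The flow of $\varepsilon w$ leaves all lower degrees unchanged and adds $\mu^{-1/2}(\xi\partial_P-P\partial_\xi)w$ at degree $i$. We can therefore choose $w$, with zero mean over rotations of the $(\xi,P)$ plane, so that the terms of degree $i$ are replaced by their rotational mean. We do this for $i=3,\dots,r-1$.

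Each step commutes with the three symmetries. It also commutes with $(\varepsilon,\xi)\to(-\varepsilon,-\xi)$, which leaves $X$ fixed, so the averaged terms are even in $\varepsilon$. Writing $J=\kappa j$, we obtain $H=H_*+(\text{degree}\ge r)$, where
\begin{equation}
H_*=H_0+\kappa H_1+O(\kappa^2),\qquad H_1=j\mu^{-1/2}-\tfrac12\tau^2x^2,\label{eq:Hstar}
\end{equation}
and $H_*$ is a polynomial in $\kappa$ and $j$. The first term of $H_1$ is the energy stored in the rod's vibration. Terms of this kind are familiar from the theory of stiff constraints.\cite{Rubin}

To estimate the remainder, put $(\xi,P)=\varepsilon(\hat\xi,\hat P)$. The remainder is $\varepsilon^r$ times a smooth function that is even in $(z,\hat\xi,\hat P)$, so its gradient vanishes at the origin. Also, $\{\hat\xi,\hat P\}=\varepsilon^{-3}$. As long as $|z|$ and $\sqrt j$ are $O(\theta_0)$, and $H_0$ stays bounded away from $2$ from below, we therefore have
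\begin{equation}
j(t)=j(0)+\theta_0^2e_r,\qquad \dot z=\{z,H_*\}\big|_{j=j(0)}+\theta_0e_r.\label{eq:2D}
\end{equation}
Every generator is $\varepsilon$ times a function that vanishes at $\xi=P=0$. Hence the old and new $z$ differ by $\kappa$ times a smooth odd function, that is, by $O(\kappa\theta_0)$.

Finally we transform the initial data. By time reversal, a state of rest remains a state of rest. By the mirrors and Eq.~(\ref{eq:release}), the new $q_i$ is odd in the old $q_i$ for $i=1,2$, so each is multiplied by $1+O(\kappa)$. The new $\hat\xi$ is odd in $q$ and even in $\varepsilon$, and at $\varepsilon=0$ it equals $\mu^{1/4}\eta x_0$. Thus
\begin{equation}
j(0)=j_0+O(\kappa\theta_0^2),\qquad j_0=\tfrac12\eta^2x_0^2\sqrt{\gamma+x_0^2}.\label{eq:j0}
\end{equation}

\subsection{Stokes Parameters at Finite Amplitude}\label{sec:stokes}
A large swing is not an ellipse, so the Stokes parameters have to be defined afresh. For a rigid support, write $\mathcal E=H_0$, $Q=L^2$ and $u=\cos\theta$. Then
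\[
\dot u^2=f(u)=2(\mathcal E-1+u)(1-u^2)-Q.
\]
Fix $\mathcal E_*$ with $1-\cos\theta_*<\mathcal E_*<2$. Let $I_\theta$ be the classical action of the $\theta$ motion.\cite{Cushman} For $\mathcal E<\mathcal E_*$ we define
\begin{equation}
N=2I_\theta+|L|=\frac1\pi\oint\frac{\sqrt f\,\ud u}{1-u^2}.\label{eq:N}
\end{equation}
The contour runs clockwise around $[1-\mathcal E_*,1]$ and leaves $u=-1$ outside. The root is positive on the upper edge of the cut between the turning points. That cut contributes $2I_\theta$, and the pole at $u=1$ contributes $|L|$.

The contour is fixed, so $N$ is analytic in $(\mathcal E,Q)$, including at $L=0$ and at the equilibrium. The derivative $\partial N/\partial\mathcal E$ is the period of $\theta$ divided by $\pi$, and is positive. We may thus write $H_0=h(N,Q)$ with $h$ analytic. For $L\ne0$, $N$ is an integer combination of actions, so its flow is $2\pi$-periodic. By continuity this holds for $L=0$ as well.

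We work in a region $D=\{N<N_*,\ |L|<L_*\}$. Here $N_*$ exceeds the action of a plane swing of amplitude $\theta_*$, and $N_*$ and $L_*$ are chosen so that the closure of $D$ lies in $H_0<\mathcal E_*$.

Next we make $N$ exactly harmonic, using Moser's deformation method.\cite{Moser} The functions $N^{(\lambda)}(z)=\lambda^{-2}N(\lambda z)$ join $N^{(0)}=\frac12|z|^2$ smoothly to $N^{(1)}=N$, and all have $2\pi$-periodic flows. The integral $\oint(p\cdot\ud q-N^{(\lambda)}\ud t)$ is stationary on these periodic orbits. It therefore has the same value on all of them, namely its value $0$ at the origin. Differentiating in $\lambda$ shows that $\partial_\lambda N^{(\lambda)}$ has zero mean on each orbit. Consequently
\[
\{N^{(\lambda)},W^{(\lambda)}\}=-\partial_\lambda N^{(\lambda)}
\]
has a unique smooth solution $W^{(\lambda)}$ of zero mean. Its flow, with $\lambda$ as time, conserves $N^{(\lambda)}$. It also conserves $L$, since $W^{(\lambda)}$ is invariant under rotations. Hence $\lambda z$ stays in a compact part of $D$, $z$ stays bounded, and the flow exists for $0\le\lambda\le1$.

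This flow gives canonical coordinates on $D$ in which $N=\frac12(|q|^2+|p|^2)$. Rotations, mirrors and time reversal keep their linear form. In these coordinates we define
\begin{equation}
S_1=\tfrac12(q_1^2+p_1^2-q_2^2-p_2^2),\quad S_2=q_1q_2+p_1p_2,\quad S_3=L,\quad \mathbf s=\mathbf S/N.
\end{equation}
Then $|\mathbf s|=1$, $\{S_i,N\}=0$, and $\{S_1,S_2\}=2S_3$ together with its cyclic permutations.

These quantities have a direct meaning. A plane swing at azimuth $\psi$ is fixed by the mirror in its own plane, so it has $s_1+is_2=e^{2i\psi}$. More generally, a highest point of a swing, at azimuth $\psi$, is fixed by that mirror combined with time reversal. At such a point $s_1+is_2=\sqrt{1-s_3^2}\,e^{2i\psi}$, the sign being fixed by continuity. The share of the action in the azimuthal direction is $(1+s_1)/2$.

We need three constants of the plane swing of amplitude $\theta_0$. Put $c=\cos\theta_0$ and $k_0=\sin(\theta_0/2)$, and let $E(k)$ be the complete elliptic integral of the second kind. The plane swing is $u=2\dn^2(t,k_0)-1$. Its action and its mean value of $u$ are
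\begin{equation}
N_0=\frac8\pi\left[E(k_0)-(1-k_0^2)K(k_0)\right],\qquad \bar u=\frac{2E(k_0)}{K(k_0)}-1.\label{eq:N0}
\end{equation}
Now $f=2(u-c)(1-u^2)$. Define $\langle\phi\rangle=\oint\phi\,f^{-1/2}\ud u\big/\oint f^{-1/2}\ud u$, which is the time average when $\phi$ has no pole inside the contour. Integrating $\ud(\phi\sqrt f)$ around the contour gives
\begin{equation}
\langle2\phi'f+\phi f'\rangle=0.\label{eq:parts}
\end{equation}

The second constant is the precession coefficient $A=2\,\partial_Qh(N_0,0)$. By Eq.~(\ref{eq:N}), $A=\langle(1-u^2)^{-1}\rangle$. Taking $\phi=(1\mp u)^{-1}$ in Eq.~(\ref{eq:parts}) gives $\langle(1\mp u)^{-1}\rangle=(1\mp\bar u)/[2(1\mp c)]$. Hence
\begin{equation}
A=\frac{1-c\bar u}{2\sin^2\theta_0}>0.\label{eq:A}
\end{equation}
As $\theta_0\to0$, $A$ tends to Airy's value $3/8$. We reduce $L_*$ if necessary so that $\partial_Qh$ has a positive lower bound on $D$.

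The third constant is the mean square horizontal force on the support, $F=\langle\tau^2\sin^2\theta\rangle$, where $\tau=3u-2c$. Taking $\phi=1,u,u^2$ in Eq.~(\ref{eq:parts}) gives
\begin{gather*}
3\langle u^2\rangle=2c\bar u+1,\qquad 5\langle u^3\rangle=4c\langle u^2\rangle+3\bar u-2c,\\
7\langle u^4\rangle=6c\langle u^3\rangle+5\langle u^2\rangle-4c\bar u.
\end{gather*}
Substituting these into $\langle(3u-2c)^2(1-u^2)\rangle$, we find
\begin{equation}
F=\frac2{21}\left[9+22c^2-c\,(27+4c^2)\,\bar u\right]>0.\label{eq:F}
\end{equation}
The two rates that govern the modulation are
\begin{equation}
\Delta=\frac{\kappa F}{2N_0},\qquad\Lambda=2AN_0.\label{eq:DL}
\end{equation}
The ratios $\Delta/\kappa$ and $\Lambda/\theta_0^2$ are positive and continuous, and they tend to $1/2$ and $3/8$ as $\theta_0\to0$. Both are therefore bounded above and below by positive constants.

\section{Analytical Results}
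\subsection{The Method of Averaging}
We now average $H_*$ over the flow of $N$, and denote this average by an overline. Let $\mathrm D_N=\{\cdot,N\}$ and $\mathrm D_L=\{\cdot,L\}$. These operators commute, and
\[
\{\cdot,H_0\}=h_N\mathrm D_N+2Lh_Q\mathrm D_L,
\]
where subscripts on $h$ denote derivatives. The operator $\mathrm D_N$ is invertible on smooth functions of zero average. For a smooth function $\Phi$, put
\begin{equation}
W=h_N^{-1}\mathrm D_N^{-1}\sum_{i=0}^{r-1}\left(-2Lh_Qh_N^{-1}\mathrm D_L\mathrm D_N^{-1}\right)^i(\Phi-\overline\Phi).
\end{equation}
The sum telescopes, giving $\Phi+\{H_0,W\}=\overline\Phi+L^r\times(\text{smooth})$. No small divisors appear.

If $\Phi$ is the coefficient of $\kappa^i$ in the Hamiltonian, the flow of $\kappa^iW$ averages it up to a multiple of $L^r$ and leaves the lower orders unchanged. After $r$ such steps,
\begin{equation}
H_*=G+\kappa L^r\Phi_1+\kappa^{r+1}\Phi_2,\qquad G=h(N,Q)+\kappa\overline{H_1}+O(\kappa^2),\label{eq:G}
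\end{equation}
where $\{G,N\}=0$, and $\Phi_1$ and $\Phi_2$ are smooth and even. These steps also commute with the three symmetries and move $z$ by $O(\kappa\theta_0)$. Altogether, the transformations of this section and of Sec.~\ref{sec:rod} change $\mathbf s$ by $O(\kappa)$ and $N$ by a factor $1+O(\kappa)$. As before, the mirrors and time reversal show that the new initial data are
\begin{equation}
\begin{gathered}
N=\tilde N=N_0[1+O(\kappa)],\qquad s_3=0,\qquad s_1+is_2=e^{2i\tilde\varphi},\\
\tilde\varphi=\varphi_0+O(\kappa\sin2\varphi_0).
\end{gathered}\label{eq:init}
\end{equation}

We use Schwarz's theorem: a smooth function invariant under an orthogonal action of a compact Lie group is a smooth function of the generators of the invariant polynomials.\cite{Schwarz} The invariants of the flow of $N$ are generated by $N,S_1,S_2,S_3$. Time reversal changes the sign of $S_3$, and each mirror changes the signs of $S_2$ and $S_3$. Since $S_2^2=N^2-S_1^2-Q$, the generators for the full group are $N$, $S_1$ and $Q$. We apply the theorem to each coefficient of the polynomial $G$ in $\kappa$ and $j$, after an invariant cutoff near the boundary of $D$. It follows that $G=G(N,S_1,Q)$ is smooth, including at $N=0$.

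We can now check that the motion stays where our estimates apply. Suppose that, up to some time, $z$ lies in a fixed compact part of $D$, $|z|$ and $\sqrt j$ are $O(\theta_0)$, and $L=O(\varepsilon)$. Then the last two terms of $H_*$ in Eq.~(\ref{eq:G}) add only $\theta_0e_r$ to $\dot z$. So $j$, $N$ and $G$ change by $\theta_0^2e_r$. But $\partial_QG$ has a positive lower bound, $\partial_{S_1}G=O(\kappa)$, $|S_1|\le N$, and initially $Q=0$. Therefore
\begin{equation}
Q=O(\kappa\theta_0^2).\label{eq:Q}
\end{equation}
For large $r$ and small $\kappa$, these bounds are strictly stronger than those supposed, once the supposed constants are chosen large enough. By continuity they hold for all $|t|\le\kappa^{-n}$.

The brackets of the Stokes parameters now give $\dot{\mathbf s}=\mathbf V(\mathbf s)+e_r$. With $\sigma=s_1+is_2$, the averaged equations $\dot{\mathbf s}=\mathbf V$ are
\begin{equation}
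\dot\sigma=is_3(\beta+\alpha\sigma),\qquad\dot s_3=-\beta s_2,\label{eq:avg}
\end{equation}
where $\alpha=4\tilde N\partial_QG$ and $\beta=-2\partial_{S_1}G$ are evaluated at $(\tilde N,\tilde Ns_1,\tilde N^2s_3^2)$.

By Eq.~(\ref{eq:Q}), we may evaluate these coefficients at $Q=0$ with relative error $O(\kappa)$. There the orbits of $N$ are plane swings, with $x^2=\frac12(1+s_1)\sin^2\theta$. So at $N=N_0$,
\[
\overline{H_1}=j\left\langle\left[\gamma+\tfrac12(1+s_1)\sin^2\theta\right]^{-1/2}\right\rangle-\tfrac14F(1+s_1).
\]
Using Eqs.~(\ref{eq:j0}) and (\ref{eq:init}), we obtain
\begin{equation}
\alpha=\Lambda[1+O(\kappa)],\qquad\beta=B(s_1)[1+O(\kappa)],\label{eq:ab}
\end{equation}
where
\begin{equation}
B(s_1)=\Delta+\frac{\kappa j_0}{2N_0}\left\langle\frac{\sin^2\theta}{[\gamma+\frac12(1+s_1)\sin^2\theta]^{3/2}}\right\rangle.\label{eq:B}
\end{equation}
Notice that $B\ge\Delta$, and that both $B-\Delta$ and $B'$ are $O(\kappa\Lambda)$.

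\subsection{Solution of the Averaged Equations}\label{sec:solve}
For constant $\alpha$ and $\beta$, the number $\beta+\alpha\sigma$ has constant modulus and its argument moves like a plane pendulum. This is the known reduction of a top to a pendulum.\cite{Holm} It suggests the following approximation.

Define $R>0$ and $0<\chi_0<\pi$ by $Re^{i\chi_0}=\Delta+\Lambda e^{2i\varphi_0}$. Let $\chi^\circ(t)$ and $\mathbf s^\circ(t)$ be given by
\begin{subequations}\label{eq:model}
\begin{gather}
\ddot\chi^\circ+RB(s_1^\circ)\sin\chi^\circ=0,\qquad\chi^\circ(0)=\chi_0,\quad\dot\chi^\circ(0)=0,\\
s_1^\circ+is_2^\circ=\frac{Re^{i\chi^\circ}-\Delta}{\Lambda},\qquad s_3^\circ=\frac{\dot\chi^\circ}{\Lambda}.
\end{gather}
\end{subequations}
Since $|R-\Delta|\le\Lambda$, $s_1^\circ$ stays in $[-1,1]$. Its period is half that of $\chi^\circ$:
\begin{equation}
T_0=2\int_0^{\chi_0}\left[2R\int_\chi^{\chi_0}B\!\left(\frac{R\cos\chi'-\Delta}{\Lambda}\right)\sin\chi'\,\ud\chi'\right]^{-1/2}\ud\chi.\label{eq:T0}
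\end{equation}
We also put
\begin{equation}
\Omega=\sqrt{\Delta R},\qquad k_1=\sin\frac{\chi_0}2,\qquad\delta=\kappa\,\frac{\Delta+\Lambda}{R}\ge\kappa,\label{eq:delta}
\end{equation}
and assume that $\delta$ is small.

\emph{The period.} Let $\bar{\mathbf s}(t)$ be the exact solution of Eq.~(\ref{eq:avg}) with the initial data (\ref{eq:init}). It conserves $G$, so Eqs.~(\ref{eq:Q}) and (\ref{eq:ab}) hold along it. On this solution define
\[
\tilde\Lambda=\Lambda\frac{\sin2\varphi_0}{\sin2\tilde\varphi},\qquad Z=Re^{i\chi_0}+\tilde\Lambda\,(\sigma-e^{2i\tilde\varphi}),\qquad Y=\tilde\Lambda s_3.
\]
Then $\tilde\Lambda=\Lambda[1+O(\kappa)]$ and $\operatorname{Im}Z=\tilde\Lambda s_2$. Moreover, $\beta+\alpha\sigma=Z+O(\kappa\Delta+\kappa\Lambda)=Z+O(\delta R)$. Write $Z=|Z|e^{i\chi}$. While $|Z|\ge R/2$, Eq.~(\ref{eq:avg}) becomes
\begin{equation}
\dot\chi=Y[1+O(\delta)],\qquad\frac{\ud}{\ud t}\ln|Z|=O(\delta)\,Y,\qquad\dot Y=-\beta|Z|\sin\chi.\label{eq:polar}
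\end{equation}
At $t=0$ we have $\chi=\chi_0$ and $Y=0$. Afterwards $Y$ is negative and decreasing, and $\chi$ decreases until it reaches $0$ at a finite time, which we call $T/2$. On this arc $|Z|=R[1+O(\delta)]$, which justifies the assumption on $|Z|$.

We use $\chi$ as the parameter of the arc, and compare with $\mathbf s^\circ$ at the same value of the angle. From Eqs.~(\ref{eq:avg}) and (\ref{eq:polar}),
\[
\frac{\ud s_1}{\ud\chi}=-\frac R\Lambda\sin\chi\,[1+O(\delta)],\qquad
\frac{\ud}{\ud\chi}\frac{Y^2}2=-RB(s_1)\sin\chi\,[1+O(\delta)].
\]
The right-hand sides have constant sign, so integration preserves the relative errors. This is why the estimates remain uniform as $\chi_0\to\pi$. The first equation gives
\begin{equation}
s_1-s_1(0)=\frac R\Lambda(\cos\chi-\cos\chi_0)[1+O(\delta)].\label{eq:s1}
\end{equation}
Hence $s_1=s_1^\circ+O(\delta)$ and $B(s_1)=B(s_1^\circ)[1+O(\delta)]$. The second equation then gives $Y=\dot\chi^\circ[1+O(\delta)]$. Thus $\bar{\mathbf s}=\mathbf s^\circ+O(\delta)$ at equal angles, and the times needed to reach a given angle agree up to a factor $1+O(\delta)$. In particular,
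\begin{equation}
T=T_0[1+O(\delta)].\label{eq:TT0}
\end{equation}
Equation~(\ref{eq:avg}) is invariant under $(s_2,t)\to(-s_2,-t)$ and under $(s_3,t)\to(-s_3,-t)$. The arc starts on $s_3=0$ and ends on $s_2=0$, so its four mirror images close up. Therefore $\bar{\mathbf s}$ has period $2T$, and $\bar s_1$ has period $T$.

\emph{Comparison at equal times.} Since $B=O(\Delta)$, we have $\dot\chi^\circ=O(\Omega k_1)$. The identity $\Lambda=|Re^{i\chi_0}-\Delta|$ implies $Rk_1\le\Lambda$ and $2\Omega k_1\le\Lambda$. With Eq.~(\ref{eq:model}), these give $|\dot{\mathbf s}^\circ|=O(\Omega)$. Since $B\ge\Delta$, we also have $\Omega T_0\le2K(k_1)$. A timing error $O(\delta T_0)$ therefore displaces $\mathbf s^\circ$ by $O(\delta K(k_1))$, and
\begin{equation}
\bar{\mathbf s}(t)=\mathbf s^\circ(tT_0/T)+O\big(\delta K(k_1)\big).\label{eq:equal}
\end{equation}
This holds on the first arc, and by symmetry for all $t$.

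\emph{The remainder.} It remains to restore the term $e_r$. Assume $\sin2\varphi_0\ge\kappa^n$, and let $\Gamma$ be the closed curve traced by $\bar{\mathbf s}$. We first bound $|\mathbf V|$ from below on $\Gamma$. Since $\delta\le1$, we have $R\gtrsim\kappa^2$, so
\[
|\mathbf V|^2=s_3^2|\beta+\alpha\sigma|^2+\beta^2s_2^2\gtrsim\kappa^4(1-s_1^2).
\]
As $s_1$ is monotonic on the first arc, $1-s_1^2$ is smallest at one of its ends. At the start it equals $\sin^22\tilde\varphi$. At the other end it equals
\[
s_3^2\gtrsim\frac{\Delta R\sin^2\chi_0}{\Lambda^2}=\frac\Delta R\sin^22\varphi_0.
\]
Hence $|\mathbf V|\gtrsim\kappa^{n+3}$ on $\Gamma$.

Now $\mathbf V=2\nabla\hat G\times\mathbf s$, where $\hat G=G(\tilde N,\tilde Ns_1,\tilde N^2s_3^2)/\tilde N$ has uniformly bounded derivatives and $\nabla$ is the gradient on the sphere. Assign the coordinates $(\vartheta,\nu)$ to the point reached from $\bar{\mathbf s}(\vartheta)$ by following $\nabla\hat G/|\nabla\hat G|^2$ for a time $\nu$. Then $\nu$ is the change of $\hat G$. By the lower bound on $|\mathbf V|$, these are valid coordinates for $|\nu|\le\kappa^{2n+7}$. The coordinate map and its inverse have first and second derivatives bounded by a power of $1/\kappa$ that depends only on $n$. The equation $\dot{\mathbf s}=\mathbf V+e_r$ thus takes the form
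\[
\dot\nu=e_r,\qquad\dot\vartheta=1+O(\kappa^{-n'}\nu)+e_r,
\]
with $n'$ independent of $r$. Integrating from $\nu=\vartheta=0$ gives $\nu=e_r$ and $\vartheta=t+e_r$. We now fix $r$ so large that the solution stays in this neighborhood and within $O(\kappa)$ of $\bar{\mathbf s}(t)$ for $|t|\le\kappa^{-n}$. Returning to the original variables adds another $O(\kappa)$.

\subsection{Modulation Period and Modulation Depth}\label{sec:result}
We have proved the following.

\medskip
\noindent\textbf{Theorem.} \textit{Fix $\gamma>0$, $\theta_*<\pi$ and $n\ge1$. There are constants $\delta_*>0$ and $C$ with the following property. Let the system (\ref{eq:L}) be released from rest according to Eq.~(\ref{eq:release}), with $0<\theta_0\le\theta_*$, $\sin2\varphi_0\ge\kappa^n$ and $\delta\le\delta_*$. Then there is a curve $\bar{\mathbf s}(t)$ of period $2T$, whose first component has period $T$, such that}
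\begin{equation}
\left|\frac T{T_0}-1\right|\le C\delta,\qquad
|\bar{\mathbf s}(t)-\mathbf s^\circ(tT_0/T)|\le C\delta K(k_1).
\end{equation}
\textit{Here $\mathbf s^\circ$ and $T_0$ are given by Eqs.~(\ref{eq:model}) and (\ref{eq:T0}). For all $|t|\le\kappa^{-n}$, the exact motion satisfies}
\begin{equation}
|\mathbf s(t)-\bar{\mathbf s}(t)|\le C\kappa,\qquad|N(t)/N_0-1|\le C\kappa.
\end{equation}

\medskip
Because $R^2=(\Delta+\Lambda)^2\cos^2\varphi_0+(\Delta-\Lambda)^2\sin^2\varphi_0$, we have
\begin{equation}
\delta\le\kappa\min\left(\frac1{\cos\varphi_0},\ \frac{\Delta+\Lambda}{|\Delta-\Lambda|\sin\varphi_0}\right).
\end{equation}
The relative error of the period is therefore $O(\kappa)$, except near the single point $\varphi_0=\pi/2$, $\Lambda=\Delta$. No relation between $\theta_0^2$ and $\kappa$ is needed.

For a balanced release, $B=\Delta$ and Eq.~(\ref{eq:model}) is the ordinary pendulum equation. The modulation period is then
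\begin{equation}
\boxed{\;T=\frac{2K(k_1)}{\sqrt{\Delta R}}\,[1+O(\delta)]\;}\label{eq:T}
\end{equation}
and, with Jacobi functions of argument $\Omega t$ and modulus $k_1$,
\begin{equation}
s_1^\circ=\cos2\varphi_0+\frac{\Lambda\sin^22\varphi_0}{2R}\sd^2,\quad
s_2^\circ=\sin2\varphi_0\frac{\cn}{\dn^2},\quad
s_3^\circ=-\frac\Delta\Omega\sin2\varphi_0\,\sd.
\end{equation}

We define the modulation depth $\zeta$ as the range of the azimuthal share $(1+\bar s_1)/2$ of the action. This differs from the ratio of spectral peaks used in Ref.~\onlinecite{Jia}, and remains meaningful when many peaks are present. For every $\eta$, Eq.~(\ref{eq:s1}) gives
\begin{equation}
\zeta=\frac{R-\Delta-\Lambda\cos2\varphi_0}{2\Lambda}\,[1+O(\delta)].\label{eq:zeta}
\end{equation}
For $\Lambda\ll\Delta$ the exchange is weak, with $\zeta\simeq\Lambda\sin^22\varphi_0/(4\Delta)$. For $\Lambda\gg\Delta$ it is complete, with $\zeta\simeq\sin^2\varphi_0$.

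Now we examine how the period depends on the amplitude. At small angles, $\Delta\simeq\kappa/2$ and $\Lambda\simeq3\theta_0^2/8$, and Eq.~(\ref{eq:avg}) reduces to the equations of Ref.~\onlinecite{Opatrny} without the Earth's rotation. The excluded point $\Lambda=\Delta$ is their instability threshold, here $\theta_0^2\simeq4\kappa/3$. Above it, $T$ grows logarithmically as the release approaches the radial plane.

If $\theta_0^2\ll\kappa$, we can expand Eq.~(\ref{eq:T}) in $\Lambda/\Delta$. With $y_0=\sin\theta_0\sin\varphi_0$,
\begin{equation}
T=\frac{4\pi}{2\kappa+\frac34(x_0^2-y_0^2)}\left[1+O\!\left(\kappa+\frac{\theta_0^4}{\kappa^2}\right)\right].
\end{equation}
This corrects the amplitude term of Eq.~(\ref{eq:jia}) by a factor $3/4$. The difference arises because Ref.~\onlinecite{Jia} keeps the quartic part of the kinetic energy but drops the term $(x^2+y^2)^2/8$ of the potential energy. The average of that term contains $-L^2/16$, which lowers $A$ from $1/2$ to $3/8$.

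At fixed amplitude and small $\kappa$, on the other hand, $R=\Lambda[1+O(\kappa)]$ and $\chi_0=2\varphi_0+O(\kappa\sin2\varphi_0)$. The swing is nearly plane, and its plane rocks between $\varphi_0$ and $-\varphi_0$. For a balanced release,
\begin{equation}
T=\frac{2K(\sin\varphi_0)}{\sqrt{\kappa AF}}\,[1+O(\kappa)],\label{eq:finite}
\end{equation}
with $A$ and $F$ given by Eqs.~(\ref{eq:A}) and (\ref{eq:F}). The small-angle theory replaces $AF$ by $\frac3{16}\sin^2\theta_0$, and its error does not vanish with $\kappa$. This error starts small, since
\[
AF=\tfrac3{16}\sin^2\theta_0\left[1-\tfrac1{16}\theta_0^2+O(\theta_0^4)\right],
\]
but it becomes large for wide swings. For a horizontal release, $c=0$, so $A=1/2$, $F=6/7$ and
\begin{equation}
T=2\sqrt{\frac7{3\kappa}}\;K(\sin\varphi_0)\,[1+O(\kappa)].
\end{equation}
The small-angle value is too long by a factor $4/\sqrt7\approx1.51$.

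Finally, we consider the way the rod is released. If $\eta\ne0$, then $B>\Delta$, and Eq.~(\ref{eq:T0}) shows that $T_0$ is strictly shorter than for a balanced release. The ratio $B/\Delta$ does not depend on $\kappa$, so the effect survives however stiff the rod is. Physically, the rod's frequency $(\kappa\mu)^{-1/2}$ falls when the bob moves out along $x$. At constant action its vibration energy falls too, which draws the swing toward the azimuthal plane. For $\theta_0^2\ll\min(\gamma,1)$, Eq.~(\ref{eq:B}) gives $B/\Delta\simeq1+\eta^2x_0^2/(2\gamma)$. If also $\theta_0^2\gg\kappa$, then
\begin{equation}
\frac{T_0(\eta)}{T_0(0)}\simeq1-\frac{\eta^2x_0^2}{4\gamma}.
\end{equation}
Thus the mass of the rod drops out of the leading-order period for a balanced release, but not otherwise. The depth (\ref{eq:zeta}) is the same in both cases.

\section{Conclusion}
The modulation of a pendulum on a stiff elastic rod obeys one law from very small to very large amplitudes. It is governed by two rates, $\Delta$ and $\Lambda$, both explicit in complete elliptic integrals. For a balanced release, the period and depth are given by Eqs.~(\ref{eq:T}) and (\ref{eq:zeta}). For other releases, the period is given by the quadrature (\ref{eq:T0}). The relative error is $O(\kappa)$ away from the threshold of the radial mode, and the description holds for any fixed power of $1/\kappa$ in time.

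The model has no damping and only one mode of the rod. The constants in the error bounds depend on $\gamma$, $\theta_*$ and $n$, and we have not evaluated them. We have made no numerical or experimental tests. The amplitude law (\ref{eq:finite}) and the dependence on the rod's initial deflection could both be tested with the apparatus of Ref.~\onlinecite{Jia}.

\end{document}
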